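\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Lk}{Lk}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\acal}{\mathcal{A}}
\newcommand{\bcal}{\mathcal{B}}
\newcommand{\dcal}{\mathcal{D}}
\newcommand{\gcal}{\mathcal{G}}
\newcommand{\ocal}{\mathcal{O}}
\newcommand{\wcal}{\mathcal{W}}
\newcommand{\ycal}{\mathcal{Y}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{maintheo}{Theorem}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{corollary}[theo]{Corollary}
\newtheorem{proposition}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theo]{Definition}
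\newtheorem{example}[theo]{Example}
\newtheorem{remark}[theo]{Remark}

\title[The Equivariant King Conjecture]{Twisted Polytope Sheaves and the Equivariant King Conjecture for Toric Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
King conjectured that every smooth complete toric variety has a full strong exceptional collection of line bundles. The conjecture fails for surfaces, and in Picard number three. We prove its torus-equivariant version for all smooth complete toric varieties of dimension at most three, projective or not, for all those of Picard number at most three, and for all blow-ups and fibre bundles built from these. For an arbitrary smooth fan in any dimension we prove two weaker forms: the equivariant derived category has a full exceptional collection of line bundles, and it has a tilting family of vector bundles. The threefold case is obtained by rounding discrete harmonic functions according to a least action principle.
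\end{abstract}

\maketitle

\section{Introduction}
The derived category of a smooth toric variety is generated by line bundles, and their cohomology can be read off from the fan. One would therefore like to choose among them a basis as good as Beilinson's $\ocal,\dots,\ocal(n)$ on $\P^n$. There are three things one can ask for:
\begin{enumerate}
\item a full strong exceptional collection of line bundles, as conjectured by King \cite{Ki};
\item a full exceptional collection of line bundles, not necessarily strong;
\item a generating set of vector bundles with no higher $\Ext$ groups between them, which we call a tilting family of vector bundles.
\end{enumerate}
The first implies the other two. Counterexamples to it were found by Hille--Perling \cite{HP}, Micha\l ek \cite{M} and Efimov \cite{E}. The third is open in general, even for projective threefolds; see \cite{Bak}.

The same three questions make sense for sheaves that are equivariant under the dense torus $T$, where the collections have to be infinite. This is the setting in which line bundles become polytopes.

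\begin{maintheo}[\cite{FLTZ}]\label{t:ccc}
Let $X_\Sigma$ be a complete toric variety of dimension $n$. There is a conical Lagrangian $\Lambda_\Sigma\subset T^*\R^n$ and an equivalence
\[ \kappa: Perf_T(X_\Sigma)\xrightarrow{\ \sim\ } Sh_{cc}(\R^n,\Lambda_\Sigma) \]
between equivariant perfect complexes and compactly supported constructible complexes with singular support in $\Lambda_\Sigma$.
\end{maintheo}

The images of equivariant line bundles under $\kappa$ are the twisted polytope sheaves. Zhou \cite{Z} showed, for smooth projective $X_\Sigma$, that certain twisted polytope sheaves co-represent the stalk functors. He deduced a new proof of the non-equivariant correspondence of Kuwagaki \cite{Ku} in that case, and remarked that these generators need not be exceptional. The equivariant King conjecture asks whether some other set of twisted polytope sheaves is a full strong exceptional collection.

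The closest earlier work is by Borisov and Orlov \cite{BO}. They construct full exceptional collections in $Perf_T(X_\Sigma)$, and discuss collections of line bundles on $\P^2$ with its fixed points removed. They also prove that the category depends only on the PL type of the simplicial complex of $\Sigma$. For complete $\Sigma$ this transports Beilinson's collection from $\P^n$, but only as a collection of complexes. The reason is that passing between two triangulations involves undoing subdivisions, and this step does not preserve line bundles.

In this paper we prove the following two theorems.

\begin{maintheo}\label{t:king}
Let $X$ be a smooth complete toric variety. Then $Perf_T(X)$ has a full strong exceptional collection of line bundles in each of the following cases:
\begin{enumerate}
\item[(a)] $\dim X\le 3$;
\item[(b)] $X$ has Picard number at most $3$.
\end{enumerate}
The class of varieties with such a collection is closed under products, toric fibre bundles, and blow-ups along orbit closures.
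\end{maintheo}

In particular, the counterexamples of \cite{HP,M,E} all satisfy the equivariant conjecture.

\begin{maintheo}\label{t:all}
Let $X$ be any smooth toric variety, of any dimension and not necessarily complete. Then
\begin{enumerate}
\item[(a)] $Perf_T(X)$ has a full exceptional collection of line bundles;
\item[(b)] $Perf_T(X)$ has a tilting family of vector bundles.
\end{enumerate}
\end{maintheo}

The main work is Theorem \ref{t:king}(a). The fan of a complete threefold is a triangulation $K$ of the $2$-sphere, and an equivariant line bundle is an integer-valued function on its vertices. Two line bundles $a,b$ have no $\Ext^1$ or $\Ext^2$ exactly when the vertex set $\{a>b\}$ and its complement are both connected. We produce enough functions with this property in three steps.
\begin{enumerate}
\item Draw $K$ on the boundary of a tetrahedron, using Tutte's embedding theorem. Integers $u_0,\dots,u_3$ at the four corners extend to a discrete harmonic function on $K$.
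\item Replace this function by the \emph{least} integer function $f(u)$ satisfying the rounded mean value inequality. Minimality gives a maximum principle for every difference $f(u)-f(u')$, and the maximum principle gives connectedness.
\item Show that the subcategory generated by the $f(u)$ is preserved by the Serre functor, and conclude that it is everything.
\end{enumerate}
The choice in (2) is modelled on the least action principle for abelian sandpiles \cite{FLP}. Rounding each value separately does not work; see Example \ref{ex:oda}. Step (3) is the argument of Bridgeland--King--Reid \cite{BKR}. The bundles $f(u)$ play the role of the tautological bundles of Craw--Ishii \cite{CI}, but we need no moduli space, and no regularity or unimodularity of the triangulation.

For Theorem \ref{t:all} we exhaust the lattice of line bundles by boxes, moving one side at a time. Each new layer is generated by line bundles indexed by Stanley--Reisner monomials.

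\begin{remark}
We do not settle the equivariant King conjecture for arbitrary fans of dimension at least four, nor the non-equivariant tilting problem. Our collections are in general not stable under twisting by characters of $T$, and by \cite{HP} they cannot always be. They are periodic under a different lattice, which gives finite collections on certain toric orbifolds (Corollary \ref{c:orb}). For surfaces, Theorem \ref{t:king} follows easily from \cite{BO} or from \cite{BH}.
\end{remark}

Section 2 collects two general lemmas on exceptional and tilting objects. Section 3 translates the problem into the language of simplicial complexes, and treats subdivisions, joins and wedges. The main theorems are proved in Section 4.

\section{Exceptional Collections}
All triangulated categories below are $\C$-linear and idempotent complete, and have finite-dimensional total $\Ext$ spaces $\Ext^\bullet(A,B)=\bigoplus_i\Hom(A,B[i])$. The subcategory \emph{generated} by a set of objects is the smallest thick subcategory containing it.

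\subsection{Infinite Collections}
A totally ordered set of objects is an \emph{exceptional collection} if $\Ext^\bullet(E,E)=\C$ for each member $E$, and $\Ext^\bullet(E',E)=0$ whenever $E<E'$. It is \emph{strong} if $\Ext^i$ vanishes between any two members for $i\ne0$, and \emph{full} if it generates the category. A \emph{tilting family} is a generating set of objects with $\Ext^i=0$ between any two members for $i\neq 0$.

The following test for fullness is the argument used in \cite{BKR}.

\begin{lemma}\label{l:bkr}
Let $\dcal$ have a Serre functor $\mathbb S$, and let $\acal\subset\dcal$ be a thick subcategory with $\mathbb S^{-1}\acal\subset\acal$. Let $L$ be an object with $\Hom(L,L)=\C$ and $\Ext^\bullet(\acal,L)\ne0$. If there is a triangle $A\to L\to B$ with $A\in\acal$ and $\Ext^\bullet(\acal,B)=0$, then $L\in\acal$.
\end{lemma}
\begin{proof}
We have $\Hom(B,A[1])\simeq\Hom(\mathbb S^{-1}A[1],B)^*=0$, so $L\simeq A\oplus B$. The object $L$ is indecomposable, and $A\ne0$ because $\Ext^\bullet(\acal,L)\neq0$. Hence $L\simeq A$.
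\end{proof}

\subsection{Extending a Tilting Bundle}
The next lemma is the gluing construction of Liu--Vit\'oria--Yang \cite{LVY}, combined with the test on derived fibres from \cite[Theorem 3.1]{Bak}. We repeat the proof because our setting is equivariant and not projective. Here $\dcal$ is the equivariant derived category of a smooth variety with a torus action. A vector bundle \emph{tilts} a subcategory if it generates it and has no higher self-extensions.

\begin{lemma}\label{l:glue}
Let $E$ be a vector bundle tilting $\bcal\subset\dcal$. Let $0\to N\to P\to Q\to0$ be an exact sequence of sheaves, in which $P$ is a vector bundle with no higher self-extensions, $N\in\bcal$, and
\[ \Ext^\bullet(P,\bcal)=0,\qquad \Ext^\bullet(\bcal,Q)=0 .\]
Then there is a vector bundle $E'$ such that $E\oplus E'$ tilts the subcategory generated by $\bcal$ and $P$.
\end{lemma}
\begin{proof}
Since $E$ tilts $\bcal$, we have $\bcal\simeq K^b(\add E)$, where $\add E$ consists of the summands of finite sums of copies of $E$. So $N$ is isomorphic to a bounded complex $C$ with terms in $\add E$. Let $C_+\subset C$ be the subcomplex of terms in degrees $\ge1$, and put $C_-=C/C_+$. Let $E'$ be the cone of $C_+\to C\simeq N\to P$. By the octahedral axiom there are triangles
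\[ P\to E'\to C_+[1],\qquad C_-\to E'\to Q .\]
The first shows that the derived fibres of $E'$ lie in degrees $\geq0$, and the second that they lie in degrees $\le0$. Thus $E'$ is a vector bundle.

The spaces $\Ext^\bullet(E',E)\simeq\Ext^\bullet(C_+[1],E)$ and $\Ext^\bullet(E,E')\simeq\Ext^\bullet(E,C_-)$ vanish in positive degrees. The former vanishing gives $\Ext^{>0}(E',C_-)=0$. Moreover
\[ \Ext^\bullet(E',Q)\simeq\Ext^\bullet(P,Q)\simeq\Ext^\bullet(P,P) \]
lies in degree $0$. The second triangle now gives $\Ext^{>0}(E',E')=0$. By the first triangle, $E\oplus E'$ and $E\oplus P$ generate the same subcategory.
\end{proof}

\section{Toric Geometry}
The equivariant derived category sees only which rays of the fan span a cone. We therefore work with abstract simplicial complexes, as in \cite{BO}.

\subsection{Fan Data}
Let $K$ be a simplicial complex on a finite set $V$. The empty set is always a face. For $\sigma\in K$ put
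\[ U_\sigma=\{x\in\C^V\mid x_v\ne0\text{ for } v\notin\sigma\},\qquad U_K=\bigcup_{\sigma\in K}U_\sigma .\]
Let $\dcal(K)$ be the bounded derived category of $(\C^*)^V$-equivariant coherent sheaves on $U_K$. We allow elements $v\in V$ for which $\{v\}$ is not a face; deleting such an element does not change $\dcal(K)$.

If $\Sigma$ is a smooth fan, let $V$ be its set of rays and let $K$ consist of the subsets spanning a cone. The Cox construction \cite[Chapter 5]{CLS} gives $[X_\Sigma/T]\simeq[U_K/(\C^*)^V]$, so
\[ Perf_T(X_\Sigma)\simeq\dcal(K). \]
When $\Sigma$ is complete, $K$ is a triangulation of $S^{n-1}$.

\subsection{Line Bundles and Twisted Polytope Sheaves}
Each $a\in\Z^V$ defines a line bundle $\ocal(a)$ in $\dcal(K)$. On $X_\Sigma$ it is $\ocal(\sum a_vD_v)$, and for complete $\Sigma$ its image under $\kappa$ is the twisted polytope sheaf of this divisor. We write $e_v$ for the standard basis, and put
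\[ e_J=\sum_{v\in J}e_v,\qquad \one=e_V,\qquad |a|=\sum_v a_v .\]
We order $\Z^V$ componentwise. For complete $\Sigma$ the Serre functor is $-\otimes\ocal(-\one)[n]$.

For $S\subset V$ let $K[S]$ be the induced subcomplex. We call $S$ \emph{acyclic} if $K[S]$ has zero reduced cohomology over $\C$. The empty set is not acyclic, since $\tilde H^{-1}(K[\emptyset])=\C$. For $a,b\in\Z^V$ put
\[ S(a,b)=\{v\in V\mid a_v>b_v\}. \]
The following facts are standard; compare \cite[Theorem 9.1.3]{CLS} and \cite{BO}.

\begin{lemma}\label{l:basic}\leavevmode
\begin{enumerate}
\item We have $\Ext^i(\ocal(a),\ocal(b))\simeq\tilde H^{i-1}(K[S(a,b)])$, compatibly with restriction to subcomplexes of $K$. If $a\le b$, then $\Hom(\ocal(a),\ocal(b))$ is spanned by the monomial $x^{b-a}$.
\item The line bundles $\ocal(a)$ generate $\dcal(K)$.
\item If $I\subset V$ is not a face, the Koszul complex with terms $\ocal(a-e_J)$, $J\subset I$, is exact.
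\end{enumerate}
\end{lemma}
\begin{proof}
Put $S=S(a,b)$. The invariant sections of $\ocal(b-a)$ on $U_\sigma$ are $\C\cdot x^{b-a}$ if $\sigma\cap S=\emptyset$, and zero otherwise. Hence the invariant \v Cech complex of the cover $\{U_\sigma\}$ is the cochain complex of the full simplex on the index set, relative to the nerve of the cover of $K[S]$ by the simplices $\sigma\cap S$. This gives (1). For (2), extend a sheaf to a finitely generated $\Z^V$-graded module over $\C[x_v\mid v\in V]$ and take a finite free resolution. For (3), the functions $x_v$, $v\in I$, have no common zero on $U_K$.
\end{proof}

\begin{definition}
A subset $\Theta\subset\Z^V$ is a \emph{King set} for $K$ if $S(a,b)$ is empty or acyclic for all $a,b\in\Theta$, and the bundles $\ocal(a)$, $a\in\Theta$, generate $\dcal(K)$.
\end{definition}

By Lemma \ref{l:basic}(1), a King set gives a full strong exceptional collection, for any total order refining the componentwise one. If $K$ comes from a smooth complete fan, Theorem \ref{t:ccc} turns it into a full strong exceptional collection of twisted polytope sheaves in $Sh_{cc}(\R^n,\Lambda_\Sigma)$.

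\begin{example}\label{ex:pn}
Let $K=\partial\Delta^n$, the complex of $\P^n$. For any integer $r$, the slab $\{a\mid r\le|a|\le r+n\}$ is a King set. Indeed, $S(a,b)$ is a proper subset of $V$, hence a face. Fullness follows from Lemma \ref{l:basic}(3) with $I=V$, by upward and downward induction on $|a|$.
\end{example}

\subsection{Subdivisions, Joins and Wedges}
Let $\tau\in K$ have $k\ge2$ vertices, and let $K'$ be the stellar subdivision at $\tau$, with new vertex $w$. For $a\in\Z^V$ define $\hat a\in\Z^{V\cup\{w\}}$ by
\[ \hat a|_V=a,\qquad \hat a_w=\Big\lfloor \frac1k\sum_{v\in\tau}a_v\Big\rfloor .\]
The equivalence of $\dcal(K)$ and $\dcal(K')$ is due to Borisov--Orlov \cite{BO}, and is an instance of the window equivalences of \cite{BFK}. We include a proof because we need its effect on line bundles.

\begin{lemma}\label{l:stellar}
There is an equivalence $\dcal(K)\simeq\dcal(K')$ sending $\ocal(a)$ to $\ocal(\hat a)$ for all $a\in\Z^V$.
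\end{lemma}
\begin{proof}
Let $\Lambda=\Lk(\tau)$ and $\hat K=K\cup(w*\tau*\Lambda)$. Then $K\subset\hat K$, and $K'$ consists of the faces of $\hat K$ not containing $\tau$. Let $\wcal\subset\dcal(\hat K)$ be generated by all the $\ocal(\hat a)$. We show that both restrictions $\wcal\to\dcal(K)$ and $\wcal\to\dcal(K')$ are equivalences.

Let $S=S(\hat a,\hat b)$. If $w\in S$, then $S$ meets $\tau$. In that case $\hat K[S]$ is obtained from $K[S]$ by coning off the contractible complex $(\tau\cap S)*\Lambda[S]$; otherwise $\hat K[S]=K[S]$. If $\tau\subset S$, then $w\in S$. In that case $\hat K[S]$ is obtained from $K'[S]$ by attaching the cone $w*\tau*\Lambda[S]$ along the cone $w*\partial\tau*\Lambda[S]$; otherwise $\hat K[S]=K'[S]$. By Lemma \ref{l:basic}(1), both restrictions are fully faithful, so their images are thick.

The first image contains every line bundle. For the second, put $\ell(c)=\sum_{v\in\tau}c_v-kc_w$. The vectors $\hat a$ are exactly those with $0\le\ell<k$. Since $\tau\notin K'$, we have an exact Koszul complex with end terms $\ocal(c)$ and $\ocal(c-e_\tau)$. On the other terms $\ell$ lies strictly between $\ell(c)-k$ and $\ell(c)$. By induction on $\ell$ in both directions, the second image also contains every line bundle.
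\end{proof}

The \emph{wedge} of $K$ at a vertex $v$ replaces $v$ by an edge $\epsilon=\{v',v''\}$:
\[ K(v)=\big(\partial\epsilon*K[V\setminus v]\big)\cup\big(\epsilon*\Lk(v)\big). \]
Equivalently, one replaces $v$ by the pair $v',v''$ in every minimal non-face.

\begin{proposition}\label{p:closure}
The class of complexes with a King set is closed under stellar subdivisions, joins and wedges.
\end{proposition}
\begin{proof}
Subdivisions are covered by Lemma \ref{l:stellar}. For a join, take the product of the two King sets. It is full because $U_{K_1*K_2}=U_{K_1}\times U_{K_2}$. It is strong because a join is acyclic as soon as one factor is.

Let $\Theta$ be a King set for $K$. The stellar subdivision of $K(v)$ at $\epsilon$, with new vertex called $v$, is the suspension $\partial\epsilon*K$. Consider
\[ \Theta'=\{(s,t,a)\in\Z^2\times\Theta\mid \lfloor (s+t)/2\rfloor=a_v\}. \]
Under Lemma \ref{l:stellar} its members come from line bundles in $\dcal(K(v))$. So it suffices to show that $\Theta'$ is a King set for $\partial\epsilon*K$.

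For fixed $a$, the pairs $(s,t)$ form a King set for $\partial\epsilon$ by Example \ref{ex:pn}. Hence $\Theta'$ is full. Now take $(s,t,a)$ and $(s',t',b)$ in $\Theta'$. If $S(a,b)\neq\emptyset$, the complex attached to this pair is a join with an acyclic factor. If $S(a,b)=\emptyset$, then $a_v\le b_v$, so we cannot have both $s>s'$ and $t>t'$. The complex is then empty or a point.
\end{proof}

\section{Proof of the Main Theorems}

\subsection{Rounding Harmonic Functions}
In this subsection and the next, $K$ is the complex of a smooth complete fan of dimension three, so it triangulates $S^2$. Let $\Delta\subset\R^4$ be the convex hull of the standard basis vectors.

\begin{lemma}\label{l:draw}
$K$ is isomorphic to a linear subdivision of $\partial\Delta$ with rational vertices.
\end{lemma}
\begin{proof}
Call a cycle of three edges \emph{separating} if it does not bound a face. We first find a vertex $v_0$ on no separating cycle. If there are no such cycles, any vertex will do. Otherwise, among the discs bounded by separating cycles choose one with the fewest interior vertices, and let $v_0$ be one of these vertices. A separating cycle through $v_0$ would lie in this disc and bound a disc with fewer interior vertices, which is impossible.

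Removing the open star of $v_0$ leaves a triangulated disc in which no interior edge joins two boundary vertices. Map its boundary cycle homeomorphically onto the boundary of a facet of $\Delta$, sending three vertices to the corners and the others to rational points. Place each interior vertex at the barycentre of its neighbours. These linear equations have a unique solution, which is rational.

We use Floater's form \cite[Theorem 4.1]{F} of Tutte's theorem \cite{Tu}. It says that such a piecewise linear map, taking the boundary of the disc homeomorphically to the boundary of a convex region, is injective provided no interior edge joining two boundary vertices is mapped into the boundary. So we have triangulated the facet. Finally, put $v_0$ at the fourth corner of $\Delta$.
\end{proof}

Fix such a drawing $v\mapsto p_v\in\partial\Delta$. Label the four corners by $0,1,2,3\in V$, and let $I(v)\subsetneq\{0,1,2,3\}$ be the support of $p_v$. For a vertex $v$ that is not a corner, let $N(v)$ be the set of its neighbours $w$ with $I(w)\subset I(v)$. Then $p_v$ lies in the relative interior of the convex hull of the $p_w$, $w\in N(v)$. Choose weights $c_{vw}>0$ with
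\[ \sum_{w\in N(v)}c_{vw}=1,\qquad \sum_{w\in N(v)}c_{vw}\,p_w=p_v .\]
For $u\in\Z^4$ put $h_v(u)=\langle u,p_v\rangle$. The function $h(u)$ equals $u$ at the corners, and satisfies $h_v=\sum_w c_{vw}h_w$ at all other vertices.

\begin{definition}
For $u\in\Z^4$ let $\gcal(u)$ be the set of $g\in\Z^V$ such that $g_i=u_i$ at the corners, and
\begin{equation}\label{eq:super}
 g_v\ \ge\ \Big\lfloor\sum_{w\in N(v)}c_{vw}\,g_w\Big\rfloor
\end{equation}
at every other vertex.
\end{definition}

\begin{lemma}\label{l:least}
The set $\gcal(u)$ has a least element $f(u)$. If $m\in\Z^4$ and $h(m)\in\Z^V$, then
\[ f(u+m)=f(u)+h(m). \]
In particular $f(u+\one)=f(u)+\one$.
\end{lemma}
\begin{proof}
The set $\gcal(u)$ contains $\lfloor h(u)\rfloor$ and is closed under componentwise minimum. So it suffices to bound it below. Put $\varphi_v=\|p_v\|^2-1$, which vanishes at the corners. There is $\delta>0$ such that, at every other vertex,
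\[ \sum_wc_{vw}\varphi_w-\varphi_v=\sum_wc_{vw}\|p_w-p_v\|^2\ge\delta .\]
For $g\in\gcal(u)$ put $d=g-h(u)-\varphi/\delta$. By \eqref{eq:super} we have $g_v>\sum_wc_{vw}g_w-1$, hence $d_v>\sum_wc_{vw}d_w$ away from the corners. So $d$ attains its minimum at a corner, where it is zero. Thus $g\ge h(u)+\varphi/\delta$.

The last assertions hold because $\gcal(u+m)=\gcal(u)+h(m)$ and $h(\one)=\one$.
\end{proof}

The reason for choosing the least element is the following maximum principle.

\begin{proposition}\label{p:max}
Let $u,u'\in\Z^4$ and $S=S(f(u),f(u'))$. Every $v\in S$ is joined by a path in $K[S]$ to a corner $i\in I(v)\cap S$.
\end{proposition}
\begin{proof}
Let $A$ be the set of vertices reachable from $v$ inside $S$ by steps $x\to w$ with $w\in N(x)$, including $v$ itself. Every $x\in A$ has $I(x)\subset I(v)$. So it suffices to show that $A$ contains a corner. Suppose it does not, and define
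\[ g_x=\begin{cases} f_x(u'), & x\in A,\\ f_x(u), & x\notin A.\end{cases} \]
Then $g\le f(u)$ and $g\neq f(u)$, and $g$ equals $u$ at the corners.

We check \eqref{eq:super} for $g$. At a vertex $x\notin A$ it holds because $g_x=f_x(u)$ and $g\le f(u)$. Let $x\in A$. Each $w\in N(x)$ lies either in $A$ or outside $S$, and in both cases $g_w\le f_w(u')$. Since $g_x=f_x(u')$, the inequality for $g$ follows from the one for $f(u')$. Thus $g\in\gcal(u)$, contradicting the minimality of $f(u)$.
\end{proof}

\begin{corollary}\label{c:mono}
If $u_i\le u'_i$ for all $i\in I(v)$, then $f_v(u)\le f_v(u')$. If $u_i> u'_i$ for all $i\in I(v)$, then $f_v(u)>f_v(u')$. In particular, $f_v(u)$ depends only on the $u_i$ with $i\in I(v)$.
\end{corollary}
\begin{proof}
The first assertion is immediate from Proposition \ref{p:max}. For the second, apply the first to the pair $(u'+\one,u)$.
\end{proof}

\begin{proposition}\label{p:acyclic}
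Let $u,u'\in\Z^4$, $J=\{i\mid u_i>u'_i\}$ and $S=S(f(u),f(u'))$. If $J$ is empty, so is $S$. If $J$ is a non-empty proper subset of $\{0,1,2,3\}$, then $S$ is acyclic.
\end{proposition}
\begin{proof}
The first assertion follows from Corollary \ref{c:mono}. Let $J$ be non-empty and proper. By the same corollary, $S$ contains all vertices lying on the face of $\Delta$ spanned by $J$, and these induce a connected subcomplex. By Proposition \ref{p:max}, every vertex of $S$ is joined to this face within $K[S]$. Hence $K[S]$ is non-empty and connected.

The complement of $S$ is $S(f(u'+\one),f(u))$, and its set of corners is the complement of $J$. So $K[V\setminus S]$ is non-empty and connected as well. It is a deformation retract of $S^2\setminus K[S]$. Alexander duality gives
\[ \tilde H^i(K[S])\simeq\tilde H_{1-i}(K[V\setminus S])=0\qquad\text{for } i=1,2. \qedhere \]
\end{proof}

\subsection{The Collection on a Threefold}
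Let $Z=\{u\in\Z^4\mid 0\le|u|\le3\}$, and write $L_u=\ocal(f(u))$ for $u\in\Z^4$.

\begin{proposition}\label{p:three}
The set $f(Z)$ is a King set for $K$. For $u,u'\in Z$, the space $\Ext^\bullet(L_u,L_{u'})$ is $\C$ in degree zero if $u\le u'$, and vanishes otherwise.
\end{proposition}
\begin{proof}
For $u,u'\in Z$ we cannot have $u_i>u'_i$ for all four $i$. So the statement on $\Ext$ groups follows from Proposition \ref{p:acyclic}. Let $\acal$ be the subcategory generated by the $L_u$, $u\in Z$. We must show that it contains every line bundle $L=\ocal(a)$.

\emph{Step 1: $\acal$ contains $L_u$ for all $u\in\Z^4$.} By Corollary \ref{c:mono}, the bundles $L_{u-e_J}$, $J\subset\{0,1,2,3\}$, form a commutative cube whose maps are monomials. We claim that its total complex is exact. A face $\sigma\in K$ lies in a facet of $\Delta$, so there is a corner $i$ with $i\notin I(v)$ for all $v\in\sigma$. For these $v$, the value $f_v$ does not depend on $u_i$. Hence the maps of the cube in direction $i$ involve only variables $x_v$ with $v\notin\sigma$. They are isomorphisms on $U_\sigma$, which proves the claim.

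Upward and downward induction on $|u|$ now gives Step 1. Since $L_u\otimes\ocal(\one)=L_{u+\one}$, it follows that $\mathbb S^{-1}\acal\subset\acal$.

\emph{Step 2: $\Ext^\bullet(L_u,L)=0$ for all but finitely many $u\in Z$.} Since the $p_v$ are rational, we can choose a sublattice $M_0$ of finite index in $\{m\in\Z^4\mid |m|=0\}$ with $h(M_0)\subset\Z^V$. The points $p_v$ define vectors in the dual lattice of $M_0$. These span a complete simplicial fan with complex $K$, obtained by projecting $\partial\Delta$ from its barycentre.

Let $G\subset(\C^*)^V$ be the common kernel of the characters $h(m)$, $m\in M_0$. Then $\ycal=[U_K/G]$ is the proper toric orbifold of this stacky fan \cite{BCS}. By Lemma \ref{l:least},
\begin{equation}\label{eq:orb}
 \Ext^\bullet_{\ycal}(L_u,L)\simeq\bigoplus_{m\in M_0}\Ext^\bullet(L_{u+m},L).
\end{equation}
The left side is finite-dimensional, and $Z$ is a finite union of cosets of $M_0$. This proves Step 2.

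\emph{Step 3: $L\in\acal$.} Each element of $Z$ has only finitely many elements of $Z$ below it. So there is a finite downward closed subset $Z_0\subset Z$ containing all $u$ with $\Ext^\bullet(L_u,L)\ne0$. The finite exceptional collection indexed by $Z_0$ gives a triangle $A\to L\to B$, where $A$ lies in the subcategory it generates and $\Ext^\bullet(L_u,B)=0$ for $u\in Z_0$.

Let $u\in Z\setminus Z_0$. Then $\Ext^\bullet(L_u,L)=0$. Also $\Ext^\bullet(L_u,A)=0$, because $u$ lies below no element of $Z_0$. Hence $\Ext^\bullet(\acal,B)=0$. Finally, $f(-k\one)=f(0)-k\one\le a$ for large $k$, so $\Hom(L_{-k\one},L)\neq0$. Lemma \ref{l:bkr} gives $L\in\acal$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:king}]
Threefolds are covered by Proposition \ref{p:three}. In dimension at most two, the complex is the boundary of a simplex or an iterated stellar subdivision of one. So Example \ref{ex:pn} and Proposition \ref{p:closure} apply.

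A smooth complete toric variety of Picard number at most three is projective \cite{KS}. By the classifications in \cite{Kl,Ba}, there are two possibilities for its minimal non-faces. Either they partition $V$, and then $K$ is a join of boundaries of simplices. Or they are the five sets $V_j\cup V_{j+1}$, $j\in\Z/5$, for a partition of $V$ into five non-empty parts, and then $K$ is an iterated wedge of a pentagon. In both cases Proposition \ref{p:closure} gives a King set.

The complex of a product or of a toric fibre bundle is the join of the complexes of base and fibre. A blow-up along an orbit closure is a stellar subdivision. So the last assertion also follows from Proposition \ref{p:closure}.
\end{proof}

The periodicity used in Step 2 has a non-equivariant consequence.

\begin{corollary}\label{c:orb}
The orbifold $\ycal$ has a finite full strong exceptional collection of line bundles. In particular, if a smooth complete toric threefold $X$ has a birational toric morphism to $\P^3$, then some root stack of $X$ along its toric divisors has such a collection.
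\end{corollary}
\begin{proof}
Take one $L_u$ for each class in $Z/M_0$, ordered by $|u|$. By \eqref{eq:orb} and Proposition \ref{p:three}, these form a strong exceptional collection on $\ycal$. They generate all the $\ocal(a)$, and hence the derived category of $\ycal$.

If $X$ maps to $\P^3$, its fan cuts out a linear subdivision of $\partial\Delta$, which we use as the drawing. Take $M_0$ to be $k$ times the character lattice of $X$, with $k$ sufficiently divisible. After rescaling by $k$, the stacky fan of $\ycal$ is the fan of $X$ with a positive integer multiple of each primitive ray generator marked. This is a root stack of $X$.
\end{proof}

\subsection{Arbitrary Fans}
Now let $K$ be the complex of any smooth fan. For $p\le q$ in $\Z^V$, let $\bcal[p,q]\subset\dcal(K)$ be generated by the $\ocal(a)$ with $p\le a\le q$. Fix $v\in V$ and put
\[ \Pi=\{a\mid p\le a\le q+e_v,\ \ a_v=q_v+1,\ \ \supp(a-p)\in K\},\qquad P=\bigoplus_{a\in\Pi}\ocal(a). \]

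\begin{proposition}\label{p:box}\leavevmode
\begin{enumerate}
\item The $\ocal(a)$, $a\in\Pi$, form a strong exceptional collection, and $\Ext^\bullet(P,\bcal[p,q])=0$.
\item $\bcal[p,q]$ and $P$ generate $\bcal[p,q+e_v]$.
\item $P(-e_v)\in\bcal[p,q]$, and the cokernel $Q$ of $x_v:P(-e_v)\to P$ satisfies $\Ext^\bullet(\bcal[p,q],Q)=0$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) If $a\in\Pi$ and $b\ge p$, then $S(a,b)$ is contained in the face $\supp(a-p)$. So it is empty or acyclic. If moreover $b\le q$, then it contains $v$.

(2) Let $p\le a\le q+e_v$, and argue by induction on $|a-p|$. If $\supp(a-p)$ is a face, then $a\le q$ or $a\in\Pi$. Otherwise, the Koszul complex on $\supp(a-p)$ resolves $\ocal(a)$ by smaller line bundles in the same box.

(3) The first claim is clear. Let $p\le b\le q$ and $a\in\Pi$. Since $b_v\le a_v-1$, we have $S(b,a-e_v)=S(b,a)$. So multiplication by $x_v$ identifies the two \v Cech complexes in the proof of Lemma \ref{l:basic}. Therefore $\Ext^\bullet(\ocal(b),Q)=0$.
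\end{proof}

\begin{proof}[Proof of Theorem \ref{t:all}]
Suppose that $\bcal[p,q]$ has a full exceptional collection of line bundles, and is tilted by a vector bundle $E$. By Proposition \ref{p:box}(1) and (2), appending $\Pi$ on the right gives a full exceptional collection of line bundles in $\bcal[p,q+e_v]$. By Proposition \ref{p:box} and Lemma \ref{l:glue}, this larger category is tilted by a vector bundle of the form $E\oplus E'$.

Taking duals identifies $\bcal[p,q]^{op}$ with $\bcal[-q,-p]$, and preserves line bundles and vector bundles. So the same conclusions hold for $\bcal[p-e_v,q]$, with the new line bundles placed on the left.

Start from $\bcal[0,0]$, which is generated by the exceptional bundle $\ocal$. Move the $2|V|$ sides of the box outwards in turn, and repeat this forever. No object is changed once it has been chosen. The boxes exhaust $\Z^V$, so by Lemma \ref{l:basic}(2) the subcategories exhaust $\dcal(K)$. The union of the chosen line bundles proves (a). The bundle $\ocal$ and the successive bundles $E'$ prove (b).
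\end{proof}

\begin{example}\label{ex:oda}
Take an octahedron with opposite pairs $\{1,4\}$, $\{2,5\}$, $\{3,6\}$, and subdivide the face $\{1,2,3\}$ by a vertex $0$. This is the complex of Oda's non-projective threefold. Draw it with $4,5,6$ inside the facet $\{1,2,3\}$ of $\Delta$, using the weights $c_{vw}=1/4$. Then
\[ h_4(u)=\tfrac15(u_1+2u_2+2u_3), \]
and similarly for $h_5$ and $h_6$. Consider $u=(1,0,-2,2)$ and $u'=(1,-1,-2,2)$ in $Z$. The values at the vertices $4,5,6$ are as follows.
\[
\begin{array}{c|ccc}
 & h & \lfloor h\rfloor & f\\ \hline
u & (0,\ 2/5,\ -2/5) & (0,0,-1) & (-1,0,-1)\\
u' & (-1/5,\ 0,\ -4/5) & (-1,0,-1) & (-1,-1,-2)
\end{array}
\]
For $\lfloor h\rfloor$, the set where the first function exceeds the second is $\{1,4\}$. It is disconnected, so these two line bundles have a non-zero $\Ext^1$. For $f$ the set is the face $\{1,5,6\}$, and all $\Ext$ groups from $L_u$ to $L_{u'}$ vanish.
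\end{example}

\begin{thebibliography}{FLTZ}

\bibitem[Ba]{Ba} V. Batyrev. On the classification of smooth projective toric varieties. Tohoku Math. J. 43 (1991), 569--585.

\bibitem[Bak]{Bak} P. Bakhtary. Tilting bundles on blowups along smooth centers. arXiv:2612.43269.

\bibitem[BCS]{BCS} L. Borisov, L. Chen, G. Smith. The orbifold Chow ring of toric Deligne--Mumford stacks. J. Amer. Math. Soc. 18 (2005), 193--215.

\bibitem[BFK]{BFK} M. Ballard, D. Favero, L. Katzarkov. Variation of geometric invariant theory quotients and derived categories. J. Reine Angew. Math. 746 (2019), 235--303.

\bibitem[BH]{BH} L. Borisov, Z. Hua. On the conjecture of King for smooth toric Deligne--Mumford stacks. Adv. Math. 221 (2009), 277--301.

\bibitem[BKR]{BKR} T. Bridgeland, A. King, M. Reid. The McKay correspondence as an equivalence of derived categories. J. Amer. Math. Soc. 14 (2001), 535--554.

\bibitem[BO]{BO} L. Borisov, D. Orlov. Equivariant exceptional collections on smooth toric stacks. arXiv:1806.08281.

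\bibitem[CI]{CI} A. Craw, A. Ishii. Flops of $G$-Hilb and equivalences of derived categories by variation of GIT quotient. Duke Math. J. 124 (2004), 259--307.

\bibitem[CLS]{CLS} D. Cox, J. Little, H. Schenck. Toric Varieties. American Mathematical Society, 2011.

\bibitem[E]{E} A. Efimov. Maximal lengths of exceptional collections of line bundles. J. London Math. Soc. 90 (2014), 350--372.

\bibitem[F]{F} M. Floater. One-to-one piecewise linear mappings over triangulations. Math. Comp. 72 (2003), 685--696.

\bibitem[FLP]{FLP} A. Fey, L. Levine, Y. Peres. Growth rates and explosions in sandpiles. J. Stat. Phys. 138 (2010), 143--159.

\bibitem[FLTZ]{FLTZ} B. Fang, C.-C. M. Liu, D. Treumann, E. Zaslow. A categorification of Morelli's theorem. Invent. Math. 186 (2011), 79--114.

\bibitem[HP]{HP} L. Hille, M. Perling. A counterexample to King's conjecture. Compos. Math. 142 (2006), 1507--1521.

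\bibitem[Ki]{Ki} A. King. Tilting bundles on some rational surfaces. Unpublished manuscript, 1997.

\bibitem[Kl]{Kl} P. Kleinschmidt. A classification of toric varieties with few generators. Aequationes Math. 35 (1988), 254--266.

\bibitem[KS]{KS} P. Kleinschmidt, B. Sturmfels. Smooth toric varieties with small Picard number are projective. Topology 30 (1991), 289--299.

\bibitem[Ku]{Ku} T. Kuwagaki. The nonequivariant coherent-constructible correspondence for toric stacks. Duke Math. J. 169 (2020), 2125--2197.

\bibitem[LVY]{LVY} Q. Liu, J. Vit\'oria, D. Yang. Gluing silting objects. Nagoya Math. J. 216 (2014), 117--151.

\bibitem[M]{M} M. Micha\l ek. Family of counterexamples to King's conjecture. C. R. Math. Acad. Sci. Paris 349 (2011), 67--69.

\bibitem[Tu]{Tu} W. T. Tutte. How to draw a graph. Proc. London Math. Soc. 13 (1963), 743--767.

\bibitem[Z]{Z} P. Zhou. Twisted polytope sheaves and coherent-constructible correspondence for toric varieties. Selecta Math. 25 (2019); arXiv:1701.00689.

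\end{thebibliography}
\end{document}
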